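\documentclass[prd,nofootinbib,onecolumn,notitlepage,floatfix]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\def\eq#1{{Eq.~(\ref{#1})}}
\def\eqs#1#2{{Eqs.~(\ref{#1})--(\ref{#2})}}
\def\sect#1{{Sect.~\ref{#1}}}
\def\app#1{{Appendix~\ref{#1}}}

\begin{document}

\title{Global stability of the neutrino-axion-dilaton vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine analytically when the Coleman-Weinberg vacuum of the classically scale-invariant, Peccei-Quinn extended Type-II seesaw model is stable in all sixteen scalar field directions.
If the exotic scalars are heavier than explicit thresholds, typically a few hundred GeV, the question is settled by at most three $4\times4$ matrices that contain no ultraweak coupling.
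Their copositivity is necessary. It is also sufficient, and the vacuum is then unique up to symmetries, once the two doublet self-couplings are lowered by $3(M_\Delta v_\Delta/v_uv_d)^2$, which is about $4\times10^{-8}$ for a TeV triplet with $v_\Delta=1$~MeV and $\tan\beta=3$.
When lepton number is conserved we obtain a finite necessary and sufficient test, with no restriction on the remaining fifteen couplings.
As an application, we give the complete one-loop pseudodilaton mass and point out that, for a sub-TeV spectrum, neutron star cooling excludes Peccei-Quinn scales between about $10^{10}$ and $3\times10^{12}$~GeV.
\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillations, dark matter and the smallness of strong CP violation all call for an extension of the Standard Model (SM), and all three can be accounted for by enlarging the scalar sector alone. The price is a potential with many field directions. A stationary point with a realistic spectrum need not be the ground state, and the potential may fall without bound along a direction that breaks electric charge.

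A particularly economical scheme was put forward by Bertolini, Di Luzio, Kole\v{s}ov\'a, Malinsk\'y and Vasquez~\cite{BDKMV}, building on Refs.~\cite{BDKM,AHR}. Two doublets, a triplet and a complex singlet combine the Type-II seesaw with the Dine-Fischler-Srednicki-Zhitnitsky (DFSZ) realization~\cite{DFS,Zhit} of the Peccei-Quinn (PQ) symmetry~\cite{PQ}. The Lagrangian contains no mass parameter. All scales arise through the Coleman-Weinberg (CW) mechanism~\cite{CW}, and their hierarchy is protected by the ultraweak size of the singlet couplings. In Ref.~\cite{BDKMV} the vacuum was shown to be a local minimum with a viable spectrum. Its global stability was studied analytically along selected directions, and otherwise by a random scan of nine variables in which six correlated invariants were treated as independent. Finding necessary and sufficient conditions was left as an open problem.

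Several related potentials are by now well understood, often by means of copositivity~\cite{Kannike12}. For one doublet and one triplet the exact boundedness conditions are known~\cite{Arhrib,BFV,MP} and competing minima have been analyzed~\cite{Xu,FG}. The scale-invariant singlet extension of that model, still with a single doublet, is treated in Ref.~\cite{DKS}, and two doublets with a singlet in Ref.~\cite{Kannike16}. Exact criteria exist for three doublets with a $U(1)\times U(1)$~\cite{FI} or a $Z_2\times Z_2$~\cite{AbuAjamieh} symmetry. For two doublets and a complex triplet, conditions were presented as necessary and sufficient in Ref.~\cite{Ouazghour}. As listed in Eq.~(47) there, however, they require positive doublet-triplet portal couplings, and we shall see that this is not necessary. General algorithms also exist~\cite{IKM}, but they have not led to explicit conditions for a potential of the present size. To our knowledge, none of these works decides the stability of the vacuum of Ref.~\cite{BDKMV}.

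In this paper we treat the complete potential, including the interaction responsible for the neutrino mass. Scale invariance makes the problem delicate: the vacuum lies on a flat direction, so any lower bound on the potential must be saturated there, with all four vacuum expectation values (VEVs) nonzero. Our main result, \eq{main}, is that above explicit mass thresholds the stability of this vacuum is governed by the ten doublet and triplet quartic couplings alone. The necessary and the sufficient conditions have the same closed form. They differ by a shift of two couplings that is quadratic in the small triplet VEV. No expansion in the ultraweak couplings is involved.

For use at other renormalization scales, or with lighter scalars, we also solve the boundedness problem of the lepton number conserving potential for arbitrary couplings. In the doublet-triplet sector we adapt the triangle construction of Faro and Ivanov~\cite{FI}, and for the quantum corrections we rely on the method of Gildener and Weinberg (GW)~\cite{GW}.

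The paper has two parts. In \sect{model} we recall the potential, reduce its field space exactly and rewrite it around the flat direction. In \sect{results} we state the stability conditions and apply them to benchmark points and to the pseudodilaton. The proofs are given in the appendices.

\section{Scale-invariant PQ extended Type-II seesaw}
\label{model}

\subsection{Scalar potential}

We use the conventions of Ref.~\cite{BDKMV}. The scalars are two doublets $H_u$ and $H_d$ of hypercharge $-\frac12$ and $+\frac12$, a triplet $\Delta$ of hypercharge $1$, written as a traceless $2\times2$ matrix, and a complex singlet $\sigma$. With
\beq
a=|H_u|^2,\qquad b=|H_d|^2,\qquad t=\Tr(\Delta^\dag\Delta),\qquad s=|\sigma|^2
\eeq
and $\tilde H_u=i\tau_2H_u^*$, the tree-level potential is
\begin{align}
V_0={}&\lambda_1a^2+\lambda_2b^2+\lambda_{12}ab+\lambda_4|H_u^\dag H_d|^2
+t\,(\lambda_{\Delta1}a+\lambda_{\Delta2}b+\lambda_{\Delta4}t)\nn\\
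&+\lambda_7H_u^\dag\Delta\Delta^\dag H_u+\lambda_8H_d^\dag\Delta\Delta^\dag H_d+\lambda_9\Tr\big[(\Delta^\dag\Delta)^2\big]\nn\\
&+s\,(\lambda_{13}a+\lambda_{23}b+\lambda_{\Delta3}t)+\lambda_3s^2
+\big(\lambda_5\sigma^2\tilde H_u^\dag H_d+\lambda_6\sigma H_u^\dag\Delta^\dag H_d+\text{h.c.}\big)\,.
\label{V0}
\end{align}
We denote the first two lines by $V_L$. They contain the ten large couplings, while the last line contains the six ultraweak ones. The couplings $\lambda_{5,6}$ can be taken real, and lepton number is conserved for $\lambda_6=0$. Since $V_0$ is homogeneous, it is bounded from below if and only if $V_0\ge0$.

\subsection{Exact reduction of the field space}

Let $\Phi_1=\tilde H_u$, $\Phi_2=H_d$ and $\Delta=S\,i\tau_2$. The matrix $S$ is symmetric, and the gauge group acts as $\Phi_i\to\mathcal{U}\Phi_i$, $S\to\mathcal{U}S\,\mathcal{U}^T$ with $\mathcal{U}\in U(2)$. One has $\Delta\Delta^\dag=SS^\dag$ and
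\beq
|H_u^\dag H_d|^2=ab-W^2,\qquad
H_u^\dag\Delta\Delta^\dag H_u=at-\Phi_1^\dag SS^\dag\Phi_1,\qquad
H_u^\dag\Delta^\dag H_d=\Phi_1^TS^*\Phi_2\,,
\label{identities}
\eeq
where $W=|\Phi_1^\dag\Phi_2|$. By the Takagi factorization~\cite{HJ} we may choose a gauge in which
\beq
S=\text{diag}(x_1,x_2),\qquad
\Phi_1=(p_1e^{i\alpha_1},\,p_2e^{i\alpha_2})^T,\qquad
\Phi_2=(q_1e^{i\beta_1},\,q_2e^{i\beta_2})^T,
\eeq
with $x_i,p_i,q_i\ge0$. We write $X_i=x_i^2$, so that $t=X_1+X_2$.

The phases enter only through $\sum_ip_iq_ie^{i(\beta_i-\alpha_i)}$ and $\sum_ix_ip_iq_ie^{i(\beta_i+\alpha_i)}$. The four combinations $\beta_i\pm\alpha_i$ are independent. The $\lambda_5$ and $\lambda_6$ terms can therefore be minimized simultaneously at fixed moduli and fixed $W$, with the result
\begin{align}
V_{\rm red}={}&V_L+s\,(\lambda_{13}a+\lambda_{23}b+\lambda_{\Delta3}t-2|\lambda_5|W)+\lambda_3s^2-2|\lambda_6|\sqrt{s}\,Z\,,
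\label{Vred}\\
V_L={}&\lambda_1a^2+\lambda_2b^2+\lambda_{12}ab+\lambda_4(ab-W^2)+t\,(\lambda_{\Delta1}a+\lambda_{\Delta2}b+\lambda_{\Delta4}t)\nn\\
&+\lambda_7(X_1p_2^2+X_2p_1^2)+\lambda_8(X_1q_1^2+X_2q_2^2)+\lambda_9(X_1^2+X_2^2)\,.
\label{VL}
\end{align}
Here $a=p_1^2+p_2^2$, $b=q_1^2+q_2^2$, and
\beq
Z=x_1p_1q_1+x_2p_2q_2\le\sqrt{tab}\,,\qquad |p_1q_1-p_2q_2|\le W\le p_1q_1+p_2q_2\,.
\label{ZW}
\eeq
Every $W$ in this interval is attained. Hence $V_0\ge0$ is equivalent to $V_{\rm red}\ge0$, and no correlation among the invariants has been lost. Up to the exchange $1\leftrightarrow2$, a neutral configuration has $p_2=q_2=x_2=0$.

\subsection{Flat direction and dimensional transmutation}

The vacuum of interest is neutral, with
\beq
(p_1,\,q_1,\,x_1,\,|\sigma|)=(v_u,\,v_d,\,v_\Delta,\,V_\sigma)
\label{vac}
\eeq
all positive, $v^2=v_u^2+v_d^2\approx(174~\text{GeV})^2$ and $\tan\beta=v_u/v_d$. In Ref.~\cite{BDKMV} it is fixed by three tree-level stationarity equations and by a fourth one, along $\sigma$, which contains a CW logarithm. At the renormalization scale $\mu_0$ where that loop term vanishes, all first derivatives of $V_0$ vanish at the point~(\ref{vac}). By homogeneity $V_0$ then vanishes on the whole ray through it. This is a flat direction in the GW sense, and unless otherwise stated the couplings are evaluated at $\mu_0$.

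It is convenient to define
\beq
m_A^2=|\lambda_5|V_\sigma^2\,\frac{v^2}{v_uv_d}\,,\qquad
M_\Delta^2=|\lambda_6|V_\sigma\frac{v_uv_d}{v_\Delta}\,,\qquad
\kappa=\left(\frac{M_\Delta v_\Delta}{v_uv_d}\right)^2,\qquad
\lambda_T=\lambda_{\Delta4}+\lambda_9\,.
\label{defs}
\eeq
For $v_\Delta\ll v\ll V_\sigma$, $m_A$ and $M_\Delta$ are the masses of the doublet pseudoscalar and of the neutral triplet states~\cite{BDKMV}. The four stationarity equations are solved by
\begin{align}
\lambda_{13}V_\sigma^2&=m_A^2v_d^2/v^2-2\lambda_1v_u^2-(\lambda_{12}-\kappa)v_d^2-\lambda_{\Delta1}v_\Delta^2\,,\label{st1}\\
\lambda_{23}V_\sigma^2&=m_A^2v_u^2/v^2-2\lambda_2v_d^2-(\lambda_{12}-\kappa)v_u^2-(\lambda_{\Delta2}+\lambda_8)v_\Delta^2\,,\\
\lambda_{\Delta3}V_\sigma^2&=M_\Delta^2-\ell_0-2\lambda_Tv_\Delta^2\,,\\
\lambda_3V_\sigma^4&=\lambda_1v_u^4+\lambda_2v_d^4+(\lambda_{12}-\kappa)v_u^2v_d^2+\ell_0v_\Delta^2+\lambda_Tv_\Delta^4\,,\label{st4}
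\end{align}
where $\ell_0=\lambda_{\Delta1}v_u^2+(\lambda_{\Delta2}+\lambda_8)v_d^2$.

Let $U$ be the reduced potential on the slice $|\sigma|=V_\sigma$. By homogeneity and continuity, $V_0\ge0$ if and only if $U\ge0$. Inserting \eqs{st1}{st4} and setting $\delta a=a-v_u^2$, $\delta b=b-v_d^2$, we obtain the identity
\beq
U=D-\kappa\,\delta a\,\delta b+\Sigma+\Theta(v_\Delta^2)\,,
\label{U}
\eeq
whose doublet, seesaw and triplet parts are
\begin{align}
D&=\lambda_1\delta a^2+\lambda_2\delta b^2+\lambda_{12}\,\delta a\,\delta b+\lambda_4(ab-W^2)+(m_A^2/v^2)\,G\,,\label{D}\\
\Sigma&=M_\Delta^2t-2\sqrt\kappa\,M_\Delta Z+\kappa\,ab\,,\label{Sigma}\\
\Theta(t_0)&=(t-t_0)\,\ell+\lambda_T(t-t_0)^2+J-2\lambda_9X_1X_2\,.\label{Theta}
\end{align}
We have used the abbreviations
\begin{align}
G&=v_d^2a+v_u^2b-2v_uv_dW\ge0\,,\qquad
\ell=\lambda_{\Delta1}\delta a+(\lambda_{\Delta2}+\lambda_8)\delta b\,,\nn\\
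J&=X_1(\lambda_7p_2^2-\lambda_8q_2^2)+X_2(\lambda_7p_1^2-\lambda_8q_1^2)\,.
\end{align}

\section{Vacuum stability and phenomenology}
\label{results}

A quadratic form, or its symmetric matrix, is called copositive if it is nonnegative for nonnegative arguments. This is a finite set of polynomial sign conditions. By the theorem of Cottle, Habetler and Lemke (CHL)~\cite{CHL,Kannike12}, a symmetric matrix fails to be copositive if and only if one of its principal submatrices has a negative determinant and an adjugate with nonnegative entries. (The adjugate of a $1\times1$ matrix is $1$.)

\subsection{Doublet-triplet sector}

We begin with $\sigma=0$. Let $T=X_1-X_2$ and
\beq
F=\lambda_1a^2+\lambda_2b^2+(\lambda_{12}+\lambda_4)ab
+t\left[(\lambda_{\Delta1}+\tfrac12\lambda_7)a+(\lambda_{\Delta2}+\tfrac12\lambda_8)b\right]
+(\lambda_{\Delta4}+\tfrac12\lambda_9)t^2+\tfrac12\lambda_9T^2 .
\label{F}
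\eeq
We show in \app{appL} that $V_L\ge0$ if and only if the following forms are copositive:
\begin{align}
i)\quad&F_\parallel=F-\lambda_4ab+\tfrac12T(\lambda_8b-\lambda_7a)\,,\label{Fpar}\\
ii)\quad&F_\perp=F+\tfrac12T(\lambda_7a+\lambda_8b)\,,\\
iii)\quad&F_\triangle=F-\frac k4\,T^2-\frac{(\lambda_7a+\lambda_8b)^2}{4k}\,,\qquad k=\frac{\lambda_7\lambda_8}{\lambda_4}\,.\label{Ftri}
\end{align}
The variables in $i)$ and $ii)$ are $(a,b,X_1,X_2)$. Condition $iii)$ is imposed only if $\lambda_4\lambda_7\lambda_8>0$, and its variables $(y_1,\dots,y_4)$ are defined by
\beq
a=\frac{y_2+y_3}{|\lambda_7|}\,,\qquad b=\frac{y_1+y_3}{|\lambda_8|}\,,\qquad T=\frac{y_1+y_2}{k}\,,\qquad t=T+y_4\,.
\label{yvars}
\eeq

We denote by $\cB(\epsilon)$ the conditions $i)$--$iii)$ with $\lambda_{1,2}$ replaced by $\lambda_{1,2}-\epsilon$. Thus $\cB(\epsilon)$ is equivalent to $V_L\ge\epsilon(a^2+b^2)$.

\subsection{Stability of the CW vacuum}

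The condition $\cB(0)$ concerns a single subspace and is in general far from sufficient. On the slice $|\sigma|=V_\sigma$ the ultraweak couplings act as mass terms and as a cubic interaction, and even two doublets alone can then develop a second, deeper minimum~\cite{Barroso}. Our main result shows that this does not happen when the exotic scalars are moderately heavy.

Let $\hat\lambda_T=\max(\lambda_{\Delta4}+\lambda_9,\ \lambda_{\Delta4}+\frac12\lambda_9)$, and measure the size of the large couplings by
\beq
\bar\lambda=\max\Big\{\lambda_1,\ \lambda_2,\ |\lambda_{12}|,\ |\lambda_7|,\ |\lambda_8|,\ |\lambda_9|,\ \hat\lambda_T,\ \sqrt{\lambda_{\Delta1}^2+(\lambda_{\Delta2}+\lambda_8)^2}\,\Big\}\,.
\label{lbar}
\eeq
Assume the stationarity equations~(\ref{st1})--(\ref{st4}) and
\beq
m_A^2>v^2\max(0,\ \lambda_{12},\ -\lambda_4)\,,\qquad
M_\Delta^2\ge\bar\lambda\,v^2\max(12,\ 2\tan\beta,\ 2\cot\beta)\,.
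\label{thresholds}
\eeq
Then, for either sign of each large coupling and for any $v_\Delta>0$ and $V_\sigma>0$,
\beq
\boxed{\ \cB(3\kappa)\quad\Longrightarrow\quad V_0\ge0\ \text{ in all field directions}\quad\Longrightarrow\quad\cB(0)\,.\ }
\label{main}
\eeq
Moreover, if $\cB(3\kappa)$ holds, the only zeros of $V_0$ with $\sigma\neq0$ are the ray through the point~(\ref{vac}) and its images under gauge and PQ transformations. If in addition $V_L$ is strictly positive away from the origin, there is no other flat direction at all. The second implication in \eq{main} follows by setting $\sigma=0$. The first one and the uniqueness statement are proved in \app{appmain}.

The thresholds in \eq{thresholds} are mild. For $1\le\tan\beta\le6$ the second one reads $M_\Delta\gtrsim600\,\bar\lambda^{1/2}$~GeV. The gap between the two sides of \eq{main} is set by
\beq
3\kappa\approx4\times10^{-8}\left(\frac{M_\Delta}{\text{TeV}}\right)^2\left(\frac{v_\Delta}{\text{MeV}}\right)^2\left(\frac{0.6}{\sin2\beta}\right)^2 .
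\eeq
Some gap is unavoidable. If $V_L$ vanishes at a point with $Z\neq0$, the last term of \eq{Vred} dominates at small $|\sigma|$ and drives the potential negative, although $\cB(0)$ may hold.

\subsection{Arbitrary couplings and scales}
\label{general}

Away from $\mu_0$ there is no flat direction, and a criterion for unrestricted couplings is needed. For $\lambda_6=0$ the problem can be solved completely. Let $(n_7,n_8)=(\lambda_7,\lambda_8)$, or $(1,1)$ if both couplings vanish. In \eq{Vred} substitute
\beq
(p_1,q_1)=\sqrt{h_1}\,(1,\ z)\,,\qquad(p_2,q_2)=\sqrt{h_2}\,(n_8z,\ n_7)\,,\qquad W=p_1q_1+p_2q_2\,,
\label{param}
\eeq
where $z$ is real and negative entries are now allowed. The result is a quadratic form in $(h_1,h_2,X_1,X_2,s)$. With $(A_1,B_1,C_1)=(1,z^2,z)$ and $(A_2,B_2,C_2)=(n_8^2z^2,n_7^2,n_7n_8z)$, its matrix $\cM(z)$ has the entries
\begin{align}
\cM_{h_ih_j}&=\lambda_1A_iA_j+\lambda_2B_iB_j+\tfrac12(\lambda_{12}+\lambda_4)(A_iB_j+A_jB_i)-\lambda_4C_iC_j\,,\nn\\
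2\cM_{h_iX_j}&=[\lambda_{\Delta1}+(1-\delta_{ij})\lambda_7]A_i+(\lambda_{\Delta2}+\delta_{ij}\lambda_8)B_i\,,\nn\\
2\cM_{h_is}&=\lambda_{13}A_i+\lambda_{23}B_i-2|\lambda_5|C_i\,,\nn\\
\cM_{X_iX_j}&=\lambda_{\Delta4}+\delta_{ij}\lambda_9\,,\qquad2\cM_{X_is}=\lambda_{\Delta3}\,,\qquad\cM_{ss}=\lambda_3\,.
\label{Mz}
\end{align}
We prove in \app{appgeneral} that, for $\lambda_6=0$,
\beq
V_0\ge0\quad\Longleftrightarrow\quad\cM(z)\ \text{is copositive for every real }z\,.
\label{exact}
\eeq
No scan over $z$ is required. Consider the principal minors of $\cM(z)$ that do not vanish identically. Their real zeros follow from equations of degree at most four, and they cut the real line into at most 99 open intervals. It is enough to test one arbitrary point in each interval. This covers degenerate values of the couplings as well.

For $\lambda_6\neq0$ the same test is necessary, because the last term of \eq{Vred} is nonpositive. By \eq{ZW}, $2|\lambda_6|\sqrt sZ\le\eta\,st+\lambda_6^2\,ab/\eta$ for any $\eta>0$. The test therefore becomes sufficient after the replacements
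\beq
\lambda_{\Delta3}\to\lambda_{\Delta3}-\eta\,,\qquad\lambda_{12}\to\lambda_{12}-\lambda_6^2/\eta\,.
\label{shift}
\eeq
For a heavy triplet, taking $\eta$ to be a fixed fraction of $\lambda_{\Delta3}$ shifts $\lambda_{12}$ by an amount of order $\kappa$. In this form the test can be applied to the running couplings at any scale.

\subsection{Benchmarks}
\label{bench}

Consider first the benchmark of Ref.~\cite{BDKMV}, taken at $\mu_0$. It has $\lambda_1=0.15$, the other nine large couplings equal to $0.08$, and $\tan\beta=3.0$--$3.1$. Furthermore $m_A^2>3.3\,v^2$, $v_\Delta<1$~GeV, and $M_\Delta^2/(v_uv_d)$ lies between 25 and 75. We find $\bar\lambda<0.18$ and $M_\Delta^2>7v^2$, so that \eq{thresholds} holds. Every operator in $V_L$ is nonnegative, hence $\cB(\epsilon)$ holds for all $\epsilon\le0.08$, whereas $3\kappa<0.026$. The potential is thus nonnegative, and its flat direction is unique, over the whole benchmark range and for any PQ scale.

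This conclusion cannot be reached with independent invariants. On the flat direction the ratio $\zeta_8=H_d^\dag\Delta\Delta^\dag H_d/(bt)$ equals one. Lowering it to zero with everything else fixed gives the spurious negative value $-\lambda_8v_d^2v_\Delta^2$.

A second example shows that the correlations can have a large effect. For $\nu>0$ take
\begin{gather}
\lambda_1=\lambda_2=\lambda_{\Delta4}=2\nu-\gamma\,,\qquad\lambda_{12}=\lambda_{\Delta1}=2\nu-2\gamma\,,\qquad\lambda_{\Delta2}=-2\nu-2\gamma\,,\nn\\
\lambda_4=\lambda_7=-\lambda_8=-4\nu\,,\qquad\lambda_9=0\,.
\end{gather}
The isospin vectors $\vec a=\Phi_1^\dag\vec\tau\,\Phi_1$, $\vec b=\Phi_2^\dag\vec\tau\,\Phi_2$ and $\vec T=\Tr(\vec\tau\,\Delta\Delta^\dag)$ have lengths $a$, $b$ and $|T|\le t$. In terms of them,
\beq
V_L=\nu\,|\vec a+\vec b+\vec T|^2+\nu\,(t^2-T^2)+\nu\,(a^2+b^2+t^2)-\gamma\,(a+b+t)^2 .
\label{example}
\eeq
Since $3(a^2+b^2+t^2)\ge(a+b+t)^2$, the condition $\cB(3\kappa)$ holds for $0\le\gamma\le\nu/3-\kappa$. For $\gamma>\nu/3$, three vectors of equal length $t$ at $120^\circ$ give $V_L<0$. Above the thresholds~(\ref{thresholds}), the critical value of $\gamma$ for the full model therefore lies between $\nu/3-\kappa$ and $\nu/3$.

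The earlier criteria reject this entire stable range of positive $\gamma$. With independent invariants one finds $V_L=-9\gamma a^2$ at $a=b=t$. The list in Ref.~\cite{Ouazghour} is violated because $\lambda_{\Delta2}<0$.

Conditions $i)$ and $ii)$ alone would instead accept unstable points. They describe collinear vectors, for which \eq{example} is linear in $T$ and hence smallest at $T=\pm t$. The minimum of $(a+b-t)^2+a^2+b^2+t^2$ at $a+b+t=1$ is $4/11$, so they hold up to $\gamma=4\nu/11>\nu/3$. Condition $iii)$ is thus indispensable.

These couplings are of realistic size. In the decoupling limit $m_h^2\approx4(\lambda_1v_u^4+\lambda_2v_d^4+\lambda_{12}v_u^2v_d^2)/v^2$. For $\tan\beta=3$ and $\gamma\approx\nu/3$ the observed Higgs mass corresponds to $\nu\approx0.09$, and \eq{thresholds} holds for $m_A,M_\Delta>400$~GeV.

\subsection{Pseudodilaton mass and the PQ scale}

Once $V_0$ is nonnegative with a unique flat direction, the GW method~\cite{GW} identifies the vacuum at leading order in the loop expansion. Let $\varphi$ be the canonically normalized field along the ray, so that $\langle\varphi\rangle^2=2(V_\sigma^2+v^2+v_\Delta^2)$. The one-loop potential along the ray is
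\beq
V_{\rm eff}=\frac{\text{Str}\,m^4}{64\pi^2\langle\varphi\rangle^4}\,\varphi^4\left(\ln\frac{\varphi^2}{\langle\varphi\rangle^2}-\frac12\right),
\eeq
where the supertrace runs over the tree-level masses. For $v_\Delta\ll v\ll V_\sigma$, and keeping only the top quark among the fermions, its curvature gives
\beq
m_\sigma^2=\frac{m_h^4+m_H^4+m_A^4+2m_{H^+}^4+2\left(m_{\Delta^0}^4+m_{\Delta^+}^4+m_{\Delta^{++}}^4\right)+6m_W^4+3m_Z^4-12m_t^4}{16\pi^2V_\sigma^2}\,.
\label{msigma}
\eeq
The expression in Ref.~\cite{BDKMV} is recovered by evaluating the masses in a pure singlet background. The additional terms are of the same order in $v/V_\sigma$, but they are numerically small for heavy triplets. Triplet masses above 210~GeV already ensure $m_\sigma^2>0$.

The pseudodilaton rescales all the VEVs together. At leading order it therefore couples to SM matter like a Higgs-portal scalar with $\sin\theta=v/V_\sigma$, in agreement with the eigenvector found in Ref.~\cite{BDKMV}. Fifth-force searches were shown there to allow $V_\sigma=10^9$--$10^{12}$~GeV.

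Neutron star cooling has since given the limit $\sin\theta\lesssim6\times10^{-11}$ for scalars lighter than about 30~keV, with a nuclear uncertainty of a factor 2--3~\cite{Fiorillo}. If the exotic scalars are lighter than 1~TeV, \eq{msigma} yields $m_\sigma\lesssim25~\text{keV}\times(10^{10}~\text{GeV}/V_\sigma)$. Within that uncertainty, the range
\beq
10^{10}~\text{GeV}\lesssim V_\sigma\lesssim3\times10^{12}~\text{GeV}
\label{excluded}
\eeq
is then excluded. With $f_a=\sqrt2\,V_\sigma/6$ and $m_a\approx5.7~\mu\text{eV}\times(10^{12}~\text{GeV}/f_a)$~\cite{Grilli}, it corresponds to axion masses between about $8~\mu$eV and 2~meV. The lower end of \eq{excluded} is conservative, as the cooling limit extends in weaker form to about 700~keV~\cite{Fiorillo}. We have not used its mass dependence in that region.

\section{Conclusions}

We have shown that the vacuum of the scale-invariant, PQ extended Type-II seesaw model can be proved to be globally stable, and unique, by a simple analytic test. Above the mass thresholds of \eq{thresholds}, at most three $4\times4$ matrices built from the doublet and triplet quartic couplings control all sixteen field directions. The test establishes the stability of the benchmark of Ref.~\cite{BDKMV} at the scale of dimensional transmutation, and it opens regions with negative portal couplings that earlier conditions discard. For conserved lepton number, \eq{exact} solves the boundedness problem with no assumption on the couplings.

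Two points are not covered. For $\lambda_6\neq0$ we have no closed-form answer in the shell between $\cB(0)$ and $\cB(3\kappa)$, nor in the corresponding gap left by \eq{shift}. There one has to minimize \eq{Vred} directly. We have also not integrated the renormalization group equations, although \sect{general} supplies the conditions to be checked along their solutions.

On the observational side, the pseudodilaton is now a more sensitive stellar probe of the model than the axion. The discovery of an axion with a mass well inside the range corresponding to \eq{excluded} would rule out the scale-invariant setup with a sub-TeV scalar spectrum.

\appendix

\section{Boundedness of the doublet-triplet potential}
\label{appL}

By \eq{identities}, the $\lambda_7$ and $\lambda_8$ terms add up to $\lambda_7at+\Tr(NSS^\dag)$, with
\beq
N=\lambda_8\Phi_2\Phi_2^\dag-\lambda_7\Phi_1\Phi_1^\dag\,,\qquad\Tr N=\lambda_8b-\lambda_7a\,,\qquad\det N=-\lambda_7\lambda_8(ab-W^2)\,.
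\label{N}
\eeq
The two eigenvalues of $N$ thus differ by
\beq
R(u)=\sqrt{(\lambda_7a+\lambda_8b)^2-4\lambda_7\lambda_8u}\,,\qquad u=W^2\in[0,ab]\,.
\eeq
At fixed doublets, $SS^\dag$ can be any Hermitian matrix with eigenvalues $X_1,X_2\ge0$. In an eigenbasis of $N$, the trace $\Tr(NSS^\dag)$ is linear in $(SS^\dag)_{11}$, which ranges between $X_1$ and $X_2$. Its minimum is therefore reached for diagonal $SS^\dag$ and equals $\frac12t\Tr N-\frac12|T|R$. Hence the minimum of $V_L$ at fixed $a,b,u,X_1,X_2$ is
\beq
g(u)=F-\lambda_4u-\tfrac12|T|\,R(u)\,.
\eeq

At the endpoints, $R(ab)=|\lambda_8b-\lambda_7a|$ and $R(0)=|\lambda_7a+\lambda_8b|$. The exchange $X_1\leftrightarrow X_2$ leaves $F$ unchanged and flips the sign of $T$. Consequently $g(ab)\ge0$ for all $a,b,X_i\ge0$ is equivalent to condition $i)$, and $g(0)\ge0$ is equivalent to condition $ii)$.

If $\lambda_7\lambda_8T=0$, the function $g$ is linear and the endpoints suffice. Otherwise $R>0$ inside the interval, and an interior minimum must satisfy
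\beq
g'(u)=-\lambda_4+\lambda_7\lambda_8|T|/R=0\,.
\eeq
This requires $\lambda_4\lambda_7\lambda_8>0$ and $R=k|T|$. We may take $T\ge0$. A point $u\in[0,ab]$ with $R=kT$ exists precisely when
\beq
\big|\,|\lambda_7|a-|\lambda_8|b\,\big|\le kT\le|\lambda_7|a+|\lambda_8|b\,.
\eeq
Together with $T\le t$, these triangle inequalities define the cone parametrized by $y_i\ge0$ in \eq{yvars}, as in Ref.~\cite{FI}. Using $-\lambda_4u=[R^2-(\lambda_7a+\lambda_8b)^2]/(4k)$, one finds $g=F_\triangle$ at that point.

Every value of $F_\triangle$ on the cone is thus a value of $V_L$, so $iii)$ is necessary. Every interior minimum of $g$ is such a value, so $i)$--$iii)$ together are sufficient.

\section{Positivity of the complete potential}
\label{appmain}

We assume \eq{thresholds} and $\cB(3\kappa)$, and prove that $U\ge0$. We first treat two limits. We then show that $U$ is positive outside a bounded region around the vacuum, and finally bound it inside that region.

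Throughout we use units in which $v=1$, and we write
\beq
M=M_\Delta\,,\qquad r^2=\delta a^2+\delta b^2\,,\qquad\rho=\frac{\sqrt{\kappa ab}}{M}=v_\Delta\frac{\sqrt{ab}}{v_uv_d}\,.
\eeq
The condition $\cB(3\kappa)$ implies $\lambda_1\ge3\kappa$ and $\lambda_T\ge0$. With $v_uv_d\le\frac12$ and the Cauchy-Schwarz inequality we then have
\beq
\kappa\le\frac{\bar\lambda}{3}\le\frac{M^2}{36}\,,\qquad
v_\Delta^2\le\frac{\kappa}{4M^2}\,,\qquad
\bar\lambda v_\Delta^2\le\frac{\kappa}{48}\,,\qquad
0\le\lambda_T\le\bar\lambda\,,\qquad
|\ell_0|\le\bar\lambda\,,\qquad|\ell|\le\bar\lambda r\,.
\label{basic}
\eeq

\subsection{DFSZ limit}

Expanding the right-hand side, one checks that $ab-W^2=\delta a\,\delta b-(W-v_uv_d)^2+G$. With $\lambda_i'=\lambda_i-3\kappa$ and any $\xi$, it follows that
\beq
D-3\kappa r^2=\left[\lambda_1'\delta a^2+\lambda_2'\delta b^2+(\lambda_{12}+\xi)\,\delta a\,\delta b\right]
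-\xi\,(W-v_uv_d)^2+(\lambda_4-\xi)(ab-W^2)+(m_A^2+\xi)\,G\,.
\eeq
Choose $\xi=\min(0,\lambda_4,-\lambda_{12})$. The second and third terms are then nonnegative, and $c_G\equiv m_A^2+\xi>0$ by \eq{thresholds}. At $\Delta=0$, the condition $\cB(3\kappa)$ gives $\lambda_{1,2}'\ge0$ and $\min(\lambda_{12},\lambda_{12}+\lambda_4)\ge-2\sqrt{\lambda_1'\lambda_2'}$. Hence $\lambda_{12}+\xi=\min(\lambda_{12},\lambda_{12}+\lambda_4,0)$ lies in $[-2\sqrt{\lambda_1'\lambda_2'},\,0]$, and the square bracket is positive semidefinite. We conclude that
\beq
D\ge3\kappa r^2+c_G\,G\,.
\label{Dbound}
\eeq

\subsection{Lepton number conserving limit}

Consider any potential $V$ of the form~(\ref{V0}) with $\lambda_6=0$ that is nonnegative both at $\sigma=0$ and at $\Delta=0$. We claim that its couplings satisfy
\beq
\lambda_{\Delta3}\ge2\sqrt{\lambda_3\hat\lambda_T}\quad\Longrightarrow\quad V\ge0\,.
\label{glue}
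\eeq
To see this, split $V$ according to the fields on which its terms depend,
\beq
V=V_H+V_{H\Delta}+V_\Delta+V_{H\sigma}+\lambda_{\Delta3}st+\lambda_3s^2\,.
\eeq
Rescaling $\Delta$ at $\sigma=0$ gives $V_H,V_\Delta\ge0$ and $V_{H\Delta}\ge-2\sqrt{V_HV_\Delta}$. Rescaling $\sigma$ at $\Delta=0$ gives $\lambda_3\ge0$ and $V_{H\sigma}\ge-2s\sqrt{\lambda_3V_H}$. Therefore
\beq
V\ge\left(\sqrt{V_H}-\sqrt{V_\Delta}-s\sqrt{\lambda_3}\right)^2+s\left(\lambda_{\Delta3}t-2\sqrt{\lambda_3V_\Delta}\right).
\eeq
Since $\frac12t^2\le X_1^2+X_2^2\le t^2$, we have $V_\Delta\le\hat\lambda_Tt^2$, and \eq{glue} follows.

We apply this to the auxiliary function
\beq
U_-=D-3\kappa r^2+\tfrac14M^2t+\Theta(0)\,,
\eeq
which is the slice $|\sigma|=V_\sigma$ of a reduced potential with $\lambda_6=0$. Its quartic part is $V_L-3\kappa(a^2+b^2)$, which is nonnegative by $\cB(3\kappa)$. At $\Delta=0$ it is nonnegative by \eq{Dbound}. The role of $\lambda_{\Delta3}V_\sigma^2$ is played by $\frac14M^2-\ell_0\ge2\bar\lambda$. That of $\lambda_3V_\sigma^4$ is played by $\lambda_1'v_u^4+\lambda_2'v_d^4+\lambda_{12}v_u^2v_d^2\le\bar\lambda$. As $\hat\lambda_T\le\bar\lambda$, \eq{glue} applies and gives
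\beq
U_-\ge0\,.
\label{Uminus}
\eeq

\subsection{Fields far from the vacuum}

From \eq{U},
\beq
U-U_-=3\kappa r^2-\kappa\,\delta a\,\delta b+\Sigma-\tfrac14M^2t-v_\Delta^2\ell-2\lambda_Tv_\Delta^2t+\lambda_Tv_\Delta^4\,.
\eeq
Using $Z\le\sqrt{tab}$ and $(x-\rho)^2\ge\frac12x^2-\rho^2$, the seesaw term obeys
\beq
\Sigma\ge M^2(\sqrt t-\rho)^2\ge\tfrac12M^2t-\kappa\,ab\,.
\eeq
Furthermore $\sqrt{a^2+b^2}\le1+r$, so that $ab\le\frac12(1+r)^2\le1+r^2$. By \eq{basic} the remaining terms satisfy
\beq
|\delta a\,\delta b|\le\tfrac12r^2\,,\qquad
v_\Delta^2|\ell|\le\tfrac1{96}\kappa\,(1+r^2)\,,\qquad
2\lambda_Tv_\Delta^2\le\tfrac1{864}M^2\,.
\eeq
Together with \eq{Uminus} these estimates give
\beq
U\ge\kappa\left(\tfrac{143}{96}r^2-\tfrac{97}{96}\right)+\left(\tfrac14-\tfrac1{864}\right)M^2t\ge\tfrac65\kappa\,(r^2-1)+\tfrac15M^2t\,.
\eeq
Hence $U>0$ outside the region
\beq
r\le1\,,\qquad t\le6\kappa/M^2\,.
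\label{region}
\eeq

\subsection{Fields close to the vacuum}

In the region~(\ref{region}) one has $a,b\le2$, $t\le\frac16$ and $|\ell|\le\bar\lambda$. The isospin orientations are still arbitrary. To control them we introduce the weights
\beq
w_i=\frac12\left(\frac{p_i^2}{a}+\frac{q_i^2}{b}\right),\qquad w_1+w_2=1\,,\qquad
\Omega=w_2X_1+w_1X_2\ge\min(X_1,X_2)\,.
\eeq
If $a$ or $b$ vanishes, the corresponding ratios are set to $\frac12$. The arithmetic-geometric mean inequality gives $p_iq_i\le w_i\sqrt{ab}$. Since $t=\sum_iw_iX_i+\Omega$, we find
\begin{align}
\Sigma&\ge M^2\sum_iw_i(x_i-\rho)^2+M^2\Omega\,,\\
(t-v_\Delta^2)\,\ell&\ge\sum_iw_i(X_i-v_\Delta^2)\,\ell-\bar\lambda\,\Omega\,,\\
J&\ge-2\bar\lambda\max(a,b)\,\Omega\ge-4\bar\lambda\,\Omega\,,\\
-2\lambda_9X_1X_2&\ge-2\bar\lambda\,t\,\Omega\ge-\tfrac13\bar\lambda\,\Omega\,.
\end{align}
We insert these bounds and \eq{Dbound} in \eq{U}, and drop $\lambda_T(t-v_\Delta^2)^2\ge0$. The result is
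\beq
U\ge c_G\,G+\left(M^2-\tfrac{16}3\bar\lambda\right)\Omega+\sum_iw_iE_i\,,\qquad
E_i=\tfrac52\kappa r^2+M^2(x_i-\rho)^2+(X_i-v_\Delta^2)\,\ell\,.
\label{almost}
\eeq

It remains to bound the last term of $E_i$. By Eqs.~(\ref{basic}) and~(\ref{region}),
\beq
x_i+v_\Delta\le\left(\sqrt6+\tfrac12\right)\frac{\sqrt\kappa}{M}\le\frac{3\sqrt\kappa}{M}\,.
\eeq
The ratio $\rho/v_\Delta$ is the geometric mean of $a/v_u^2$ and $b/v_d^2$, and so it lies between them. With $t_\beta=\max(\tan\beta,\cot\beta)$ this gives
\beq
|\rho-v_\Delta|\le\frac{v_\Delta\,r}{\min(v_u^2,v_d^2)}=\frac{\sqrt\kappa}{M}\,t_\beta\,r\,.
\eeq
Using $M^2\ge12\bar\lambda$ and $M^2\ge2\bar\lambda t_\beta$, we obtain
\beq
\left|(X_i-v_\Delta^2)\,\ell\right|\le\frac{3\sqrt\kappa}{M}\left(|x_i-\rho|+\frac{\sqrt\kappa}{M}t_\beta r\right)\bar\lambda r
\le\tfrac14\sqrt\kappa\,r\,M|x_i-\rho|+\tfrac32\kappa r^2\,.
\eeq
It follows that $E_i\ge\frac78[\kappa r^2+M^2(x_i-\rho)^2]$, and \eq{almost} becomes
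\beq
U\ge c_G\,G+\tfrac12M^2\Omega+\tfrac78\kappa r^2+\tfrac78M^2\sum_iw_i(x_i-\rho)^2\ge0\,.
\label{final}
\eeq
This proves the first implication in \eq{main}.

If $U=0$, every term in \eq{final} vanishes. From $r=0$ we get $a=v_u^2$, $b=v_d^2$ and $\rho=v_\Delta$. Label the components so that $w_1>0$. Then $x_1=v_\Delta>0$, and $\Omega=0$ forces $w_2=0$ and $X_2=0$. This is the configuration~(\ref{vac}). At a zero of $V_0$ the $\lambda_5$ and $\lambda_6$ terms must also take their minimal values, which fixes the phases of $H_d$ and $\Delta$ in terms of those of $H_u$ and $\sigma$. The two free phases are those generated by hypercharge and by the PQ symmetry. This proves the uniqueness statement.

\section{Finite test for conserved lepton number}
\label{appgeneral}

\subsection{Reduction to one parameter}

Let $\lambda_6=0$. For any real $z$ and nonnegative $(h_1,h_2,X_1,X_2,s)$, the quadratic form of $\cM(z)$ is a value of $V_0$. It is attained for the real doublets of \eq{param}, with $S=\text{diag}(x_1,x_2)$ and $\lambda_5\sigma^2=-|\lambda_5|s$. Copositivity is therefore necessary.

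Conversely, take any field configuration. By a gauge transformation and a rephasing of $\Phi_2$, compensated by one of $\sigma$, we make the doublets real with $\Phi_1^T\Phi_2=W$. A real rotation then diagonalizes $n_8\Phi_2\Phi_2^T-n_7\Phi_1\Phi_1^T$, and with it the matrix $N$ of \eq{N}. The signed components of the doublets now satisfy
\beq
n_7\,p_1p_2=n_8\,q_1q_2\,.
\label{align}
\eeq
As in \app{appL}, the potential does not increase if $SS^\dag$ is replaced by a diagonal matrix with the same eigenvalues, suitably ordered. Nor does it increase if we set $\lambda_5\sigma^2=-|\lambda_5|s$.

Up to irrelevant overall signs of the pairs $(p_i,q_i)$, each solution of \eq{align} is of the form~(\ref{param}) or a limit of such points. For $n_7n_8\neq0$ and $p_1\neq0$, set $z=q_1/p_1$. For $n_7n_8\neq0$ and $p_1=0$, either $q_2=0$, which is reached as $z\to\infty$, or $q_1=0$, which corresponds to $h_1=0$. For $n_7=0$ we may label the components so that $q_2=0$, and for $n_8=0$ so that $p_2=0$. In both cases \eq{param} is dense in the resulting set. By continuity, copositivity of all the $\cM(z)$ implies $V_0\ge0$, which proves \eq{exact}.

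\subsection{Reduction to finitely many values}

Let $\mathcal{Z}$ be the set of real zeros of the principal minors of $\cM(z)$ that do not vanish identically. Let $\mathcal{O}$ be the open set of those $z$ for which $\cM(z)$ is not copositive. We show that the boundary of $\mathcal{O}$ lies in $\mathcal{Z}$.

Let $z_*$ be a boundary point, so that $\cM(z_*)$ is copositive, and let $z_m\in\mathcal{O}$ tend to $z_*$. By the CHL theorem, and after passing to a subsequence, there is a fixed index set $I$ such that $\det\cM_I(z_m)<0$ and $-\cM_I(z_m)^{-1}$ has nonnegative entries. By the Perron-Frobenius theorem~\cite{HJ}, $\cM_I(z_m)$ has a nonnegative unit eigenvector with a negative eigenvalue. Along a further subsequence these vectors converge to a nonnegative unit eigenvector of $\cM_I(z_*)$ with a nonpositive eigenvalue. Copositivity forces this eigenvalue to vanish. Thus $\det\cM_I(z_*)=0$, while $\det\cM_I$ is not identically zero, and so $z_*\in\mathcal{Z}$.

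Each interval of $\mathbb{R}\setminus\mathcal{Z}$ is therefore either contained in $\mathcal{O}$ or disjoint from it. A nonempty open set cannot lie within the finite set $\mathcal{Z}$. Hence $\mathcal{O}$ is empty if and only if it contains none of the test points.

Finally we bound the degrees of the minors. Let $\hat R=n_8(q_1^2-q_2^2)-n_7(p_1^2-p_2^2)$. With $\chi=1$, or $\chi=0$ if $\lambda_7=\lambda_8=0$, \eq{VL} reads $V_L=F-\lambda_4W^2+\frac12\chi T\hat R$. The potential is thus a quadratic form in $(a,b,W,\hat R,X_1,X_2,s)$ with coefficients that do not depend on $z$. \eq{param} gives $(a,b,W,\hat R)=h_1e_1+h_2e_2$, where
\beq
e_1=(1,\ z^2,\ z,\ n_8z^2-n_7)\,,\qquad e_2=n_7n_8\,e_1+(n_8z^2-n_7)\,(n_8,\ -n_7,\ 0,\ 0)\,.
\eeq
The 7 principal minors that involve neither $h_1$ nor $h_2$ are constant. The 16 that involve exactly one of them have degree at most four, because $e_1$ and $e_2$ are quadratic in $z$. In the 8 that involve both, subtract $n_7n_8$ times the $h_1$ row and column from the $h_2$ row and column. This extracts a factor $(n_8z^2-n_7)^2$ and leaves a polynomial of degree at most four. Therefore $\mathcal{Z}$ has at most $24\times4+2=98$ elements, as claimed in \sect{general}.

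\end{document}
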